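\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UG}{\mathcal{U}(G)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$\ell^2$-Betti numbers and dense orbits of left orderings]{The first $\ell^2$-Betti number and dense orbits in the space of left orderings of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clay proved that the space of left orderings of a non-abelian free group contains a dense orbit, and Alonso, Brum and Rivas extended this to surface groups. We show that $LO(G)$ contains a dense orbit whenever the countable left orderable group $G$ is an HNN extension over a subgroup whose first $\ell^2$-Betti number is smaller than that of $G$, or a nontrivial amalgam over a relatively convex subgroup with this property. The same holds when the first $\ell^2$-Betti number of $G$ is infinite.

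It follows that every non-abelian limit group has a left ordering with dense orbit. Every finitely presented left orderable group that maps onto $\Z$ and has positive first $\ell^2$-Betti number has a finite index subgroup with such an ordering. This includes all left orderable groups of deficiency at least two.
\end{abstract}

\maketitle

\section{Dense orbits in the space of left orderings}

We identify a left ordering $<_P$ of a group $G$ with its positive cone $P$, a subsemigroup for which $G = P \sqcup P^{-1} \sqcup \{1\}$. Thus $g <_P h$ means $g^{-1}h \in P$. The positive cones form a compact space $LO(G)$, with a basis of open sets
\[ U_E = \{ P \in LO(G) \mid E \subset P \}, \qquad E \subset G \text{ finite}, \]
and $G$ acts on this space by conjugation. All groups $G$ whose orderings we study are countable, so $LO(G)$ is metrizable. By Baire's theorem, it contains a dense orbit if and only if any two nonempty open sets are met by a common orbit. In that case the points with dense orbit form a dense $G_\delta$ set.

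Orderings of sets will always be total, and actions on ordered sets will preserve the order. If $G$ acts on an ordered set $\Omega$, then each $x \in \Omega$ and $P \in LO(G)$ determine a positive cone
\[ R(x,P) = \{ g \in G \mid gx > x\} \cup \{ g \in P \mid gx = x \}. \]
The other points of the orbit of $x$ give information about the conjugates of this cone: for $f, w \in G$,
\begin{equation}\label{eq:conj}
f(wx) > wx \quad \Longrightarrow \quad f \in w R(x,P) w^{-1}.
\end{equation}
A subgroup $K$ is \emph{relatively convex} if $G/K$ has a $G$-invariant ordering, that is, if $K$ is the stabilizer of a point in an ordered $G$-set. For left orderable $G$, this says that $K$ is convex in some left ordering \cite{ADS}.

Clay \cite[Corollary 3.4]{Clay} showed that the orbit of $P$ is dense exactly when the natural representation $\pi_P$ of the free lattice ordered group $F(G)$ on $(G,<_P)$ is faithful. Using a theorem of Kopytov \cite{Kop} (see also McCleary \cite{McC}), he deduced that $LO(F_n)$ contains a dense orbit for $n > 1$. He also gave an infinitely generated example built from Tararin groups. Rivas \cite{Riv} found a dynamical proof for free groups, and Alonso, Brum and Rivas \cite{ABR} proved the same result for the fundamental groups of closed orientable hyperbolic surfaces. These last two papers are the closest to ours. They join together large pieces of actions on the line, relying either on the absence of relations or on a study of the equation $[f,g]=h$ in $\mathrm{Homeo}_+(\R)$.

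We will join actions without knowing the relations of the group. The flexibility comes instead from the first $\ell^2$-Betti number, which we denote by $\beta(G)$. Our main result, Theorem \ref{th:main}, gives a dense orbit for HNN extensions, and for amalgams satisfying a convexity condition, over any subgroup $C$ with $\beta(C) < \beta(G)$. Free groups and surface groups are instances with $C$ trivial and cyclic respectively. Theorem \ref{th:virtual} shows that a finitely presented left orderable group with $\beta(G)>0$ that maps onto $\Z$ satisfies this hypothesis after passing to a subgroup of finite index. Theorem \ref{th:infinite} treats $\beta(G) = \infty$, where no splitting is needed. We do not settle whether $\beta(G) > 0$ alone forces a dense orbit in $LO(G)$.

\section{Affiliated operators and ordered modules}

Fix a countable left orderable group $G$. Let $\UG \supset \CC G$ be the algebra of operators affiliated with its von Neumann algebra. We use the following standard facts \cite[Chapters 1, 6 and 8]{Luck}.
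\begin{enumerate}
\item[(a)] A closed $G$-invariant subspace of $\ell^2(G)^n$ of von Neumann dimension $n$ is the whole space. An $n \times n$ matrix over $\CC G$ is invertible over $\UG$ if right multiplication by it has dense image in $\ell^2(G)^n$.
\item[(b)] Left $\UG$-modules have a dimension in $[0,\infty]$, additive on short exact sequences, with $\dim \UG = 1$. For $H \leq G$, the dimension of $H_p(H; \UG)$ is the $p$-th $\ell^2$-Betti number of $H$. For $p=0$ this is $1/|H|$.
\item[(c)] The number $\beta$ vanishes for abelian groups, and $\beta(H) = [G:H]\beta(G)$ when the index is finite.
\end{enumerate}

Let $M$ be a left $\Z G$-module. A \emph{cocycle} on a subgroup $A \leq G$ is a map $c : A \to M$ with $c(gh) = c(g) + g c(h)$. Equivalently, the formula
\[ g \cdot m = gm + c(g) \]
defines an action, the \emph{affine action} of $c$. The dot distinguishes it from the linear action. An \emph{invariant ordering} of $M$ is an ordering preserved by translations and by the linear action of $G$. It is then preserved by every affine action.

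The use of cocycles with coefficients in $\UG$ to study subgroups is due to Peterson and Thom \cite{PT}, and our first lemma is a version of their dimension count. Put $r(H) = \beta(H)+1$ for a nontrivial subgroup $H \leq G$, and $r(\{1\}) = 0$.

\begin{lemma}\label{lem:cocycle}
If $H \leq G$ is generated by $k$ elements, then $r(H) \leq k$. If $C \leq A \leq G$ and $r(C) < r(A)$, then there is a nonzero cocycle from $A$ to a $\UG$-module that vanishes on $C$.
\end{lemma}
\begin{proof}
Let $I_H$ be the augmentation ideal of $\CC H$, and set $L_H = \UG \otimes_{\CC H} I_H$. The exact sequence
\[ 0 \to H_1(H;\UG) \to L_H \to \UG \to H_0(H;\UG) \to 0 \]
gives $\dim L_H = r(H)$, since $G$ is torsion free. The module $L_H$ is generated by the elements $1 \otimes (h-1)$, with $h$ in a generating set of $H$. This proves the first claim.

If $r(C) < r(A)$, then the cokernel $M$ of $L_C \to L_A$ is nonzero. Let $c(a)$ be the image in $M$ of $1 \otimes (a-1)$. Then $c$ is a cocycle that vanishes on $C$, and its values generate $M$.
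\end{proof}

For the rest of this section we fix $P \in LO(G)$, and compare elements of $G$ using $<_P$. Our aim is to order $\UG$-modules in a way that reflects $P$. Let $\OO_0 \subset \R G$ be the real span of $\{ g \mid g \leq 1\}$. This is a subring, and the coefficient of the identity defines a ring homomorphism $\eps : \OO_0 \to \R$. Call a square matrix $T$ over $\OO_0$ \emph{admissible} if the real matrix $\eps(T)$ is invertible.

The next lemma is a matrix form of Linnell's theorem on $\ell^2$ zero divisors in orderable groups \cite{Lin}. The wandering subspace argument is familiar from the theory of subdiagonal algebras \cite{Arv}.

\begin{lemma}\label{lem:invert}
Every admissible matrix is invertible over $\UG$. In particular, $1-g$ is invertible in $\UG$ for all $g \neq 1$.
\end{lemma}
\begin{proof}
Regard the rows $T_1, \ldots, T_n$ of an admissible matrix $T$ as vectors in $\ell^2(G)^n$. Let $V_g$ be the closed span of the vectors $hT_i$ with $h \leq g$, and let $V'_g$ be the closed span of those with $h < g$. Left invariance gives $V_g = gV_1$ and $V_g' = gV_1'$.

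The entries of $hT_i$ are supported on elements that are at most $h$. Taking the coefficient of the identity therefore gives a map $V_1 \to \CC^n$ that vanishes on $V_1'$. It is onto, because $\eps(T)$ is invertible. Hence the orthogonal complement of $V_1'$ in $V_1$ contains orthonormal vectors $w_1, \ldots, w_n$. If $g<h$, then $gw_i \in V_g \subset V_h'$, whereas $hw_j$ is orthogonal to $V_h'$. So the vectors $gw_i$ form an orthonormal family, whose closed span has von Neumann dimension $n$. This span lies in the closure of the image of $T$, and (a) applies.

For the last claim, one of $1-g$ and $1-g^{-1} = -g^{-1}(1-g)$ is admissible.
\end{proof}

We now invert the admissible matrices, following Cohn \cite[Chapter 7]{Cohn}.

\begin{lemma}\label{lem:local}
The homomorphism $\eps$ extends to a subring $\OO$ of $\UG$ containing $\OO_0$, in such a way that every $x \in \OO$ with $\eps(x) \neq 0$ is invertible in $\OO$.
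\end{lemma}
\begin{proof}
Let $\OO$ consist of the elements $x = uT^{-1}v$, where $T$ is admissible, $u$ is a row over $\OO_0$ and $v$ is a column over $\OO_0$. It contains $\OO_0$. Block diagonal matrices show that it is closed under sums and differences, and it is closed under products because
\[ (uT^{-1}v)(u'T'^{-1}v') = \begin{pmatrix} u & 0 \end{pmatrix} \begin{pmatrix} T & -vu' \\ 0 & T' \end{pmatrix}^{-1} \begin{pmatrix} 0 \\ v' \end{pmatrix}. \]
Call $\eps(u)\eps(T)^{-1}\eps(v)$ the residue of the expression $uT^{-1}v$. Residues add, subtract and multiply under these constructions.

Suppose that $x=uT^{-1}v$ has nonzero residue. Then
\[ \widetilde T = \begin{pmatrix} T & v \\ -u & 0 \end{pmatrix} \]
is admissible, so it is invertible over $\UG$. The Schur complement of $T$ in $\widetilde T$ is $x$. Hence $x$ is invertible, and its inverse is the bottom right entry of $\widetilde T^{-1}$, which belongs to $\OO$. In particular, every expression for $0$ has residue $0$. The residue therefore depends only on $x$, and it is the required extension.
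\end{proof}

Thus $\OO$ is a local ring with residue field $\R$. By Nakayama's lemma, every nonzero finitely generated left $\OO$-module $\Lambda$ admits a nonzero additive map $\lambda : \Lambda \to \R$ satisfying
\begin{equation}\label{eq:lambda}
\lambda(xm) = \eps(x)\lambda(m) \qquad (x \in \OO,\ m \in \Lambda).
\end{equation}

\begin{proposition}\label{prop:order}
Let $M$ be a $\UG$-module, let $\Lambda$ be an $\OO$-submodule, and let $\lambda : \Lambda \to \R$ be an additive map satisfying \eqref{eq:lambda}. Then $M$ has an invariant ordering in which every $m \in \Lambda$ with $\lambda(m) > 0$ is positive.
\end{proposition}
\begin{proof}
The set $\OO_+ = \{ x \in \OO \mid \eps(x) > 0\}$ is a multiplicative group. It contains no element $g<1$ of $G$, so it meets $G$ trivially. Let $\Gamma$ be the union of the disjoint cosets $g\OO_+$, $g \in G$, and define $\nu : \Gamma \to G$ by $\nu(gx) = g$. If $g \geq h$ and $x,y \in \OO_+$, then
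\begin{equation}\label{eq:sum}
gx + hy = g(x + g^{-1}hy) \in g\OO_+,
\end{equation}
since $g^{-1}h \in \OO_0$ and $\eps(g^{-1}h) \in \{0,1\}$. So $\Gamma$ is closed under addition, and $\nu$ takes sums to maxima.

Let $\Pi$ be the group of units $p$ of $\UG$ with $p\Gamma = \Gamma$, so that $G \subset \Pi \subset \Gamma$. We claim that $\Pi$ is closed under addition. Each $p \in \Pi$ permutes the cosets $g\OO_+$, and so induces a bijection $\bar p$ of $G$ with $\nu(p\gamma) = \bar p(\nu(\gamma))$. As $p$ preserves sums, $\bar p$ preserves maxima and is an order automorphism. Now let $p, p' \in \Pi$. Their sum lies in $\Gamma$, so it is a unit, and it carries $g\OO_+$ onto $\max\{\bar p(g), \bar p'(g)\}\OO_+$. The pointwise maximum of two order automorphisms is a bijection, with inverse the pointwise minimum of their inverses. Hence $(p+p')\Gamma = \Gamma$, as claimed.

Put $\Lambda_+ = \{ m \in \Lambda \mid \lambda(m) > 0\}$. The set $G\Lambda_+ = \Gamma\Lambda_+$ is $\Pi$-invariant and does not contain $0$. The computation \eqref{eq:sum}, with $x, y \in \Lambda_+$, shows that it is closed under addition. By Zorn's lemma it lies in a subset $N \subset M$ that is maximal with these three properties.

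Suppose that $m \neq 0$ and $m \notin N$. By the claim, $N \cup \Pi m \cup (N + \Pi m)$ is $\Pi$-invariant and closed under addition, so it contains $0$. Since $\Pi$ consists of units, we must have $n + pm = 0$ for some $n \in N$ and $p \in \Pi$. Then $-m = p^{-1}n \in N$. Therefore $M = N \sqcup (-N) \sqcup \{0\}$, and $N$ is the set of positive elements of the required ordering.
\end{proof}

Taking $\Lambda = 0$, we see in particular that every $\UG$-module has an invariant ordering.

\section{Ordered modules and dense orbits in the space of left orderings}

We continue to assume that $G$ is countable and left orderable. The first step is to show that a single affine orbit can display any finite part of any left ordering of $G$, provided that the module is suitably ordered. We will need this to happen entirely on one side of the base point.

Given an affine action of $G$ on $M$ and a symmetric generating set $S$ of $G$, a \emph{path} is a sequence of points $m_0, \ldots, m_n$ together with elements $s_i \in S$ such that $m_i = s_i \cdot m_{i-1}$. Its \emph{label} is $s_n \cdots s_1$.

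\begin{lemma}\label{lem:escape}
Let $c$ be a cocycle from $G$ to a $\UG$-module $M$, and let $S$ be a symmetric generating set of $G$. Suppose that $q \in M$ and $a \in S$ satisfy $a \cdot q \neq q$. Let $P \in LO(G)$, and let $E \subset G$ be finite. Then there exist an invariant ordering of $M$ and a point $z \in M$ such that:
\begin{enumerate}
\item there is a path from $a \cdot q$ or from $a^{-1} \cdot q$ to $z$, all of whose points are greater than $q$;
\item each $f \in E$ labels a path starting at $z$, all of whose points are greater than $q$;
\item $f \cdot z > z$ for $f \in E \cap P$, and $f \cdot z < z$ for $f \in E \cap P^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $c$ by $g \mapsto g \cdot q - q$ conjugates the affine action by a translation, so we may assume that $q = 0$. Write each element of $E$ as a word in $S$, and let $S_0 \subset S$ be a finite symmetric set containing $a$ and all the letters used. Let $\Sigma \subset G$ consist of $1$ and the terminal segments of these words, and let $k_0$ be its $<_P$-least element. One of $ak_0$ and $a^{-1}k_0$ is less than $k_0$. Call it $k$.

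The finite set
\[ Z = \{ sa^e \cdot 0 \mid s \in S_0 \cup \{1\},\ e \in \{-1,0,1\} \} \]
contains $c(s)$ for each $s \in S_0$, and in particular it contains $c(a) \neq 0$. Let $\OO$ be the ring associated with $P$, and let $\Lambda$ be the $\OO$-module generated by $k^{-1}Z$. Choose a nonzero $\lambda : \Lambda \to \R$ as in \eqref{eq:lambda}, with its sign chosen so that it is positive at some point of $k^{-1}Z$. Order $M$ by Proposition \ref{prop:order}.

Say that $m \in M$ has \emph{level} $g$ if $g^{-1}m \in \Lambda$ and $\lambda(g^{-1}m) > 0$. A point that has a level is positive. We make two observations.
\begin{itemize}
\item[(i)] If $m$ has level $g$, $s \in S_0$ and $sg >_P k$, then $s \cdot m$ has level $sg$. Indeed,
\[ (sg)^{-1}(s \cdot m) = g^{-1}m + \big((sg)^{-1}k\big)\, k^{-1}c(s), \]
and the last term lies in $\Lambda$ and is killed by $\lambda$, because $(sg)^{-1}k <_P 1$.
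\item[(ii)] If $m$ and $m'$ have levels $g >_P h$ respectively, then $m > m'$. Indeed, $g^{-1}(m-m') = g^{-1}m - (g^{-1}h)h^{-1}m'$, so $m-m'$ has level $g$.
\end{itemize}

Let $v$ be the greatest element of $Z$. Some $v' \in Z$ has level $k$. If $\lambda(k^{-1}v) \leq 0$, then $v'-v$ would have level $k$ and so be positive. Thus $v$ has level $k$. The points $a \cdot 0$ and $a^{-1} \cdot 0$ lie on opposite sides of $0$. Choose $e = \pm 1$ with $a^e \cdot 0 > 0$. By maximality, $v = sa^e \cdot 0$ for some $s \in S_0 \cup \{1\}$. Hence a path of length at most one, with positive points, joins $a^e \cdot 0$ to $v$.

By left multiplications with elements of $S_0$, we can move from $k$ to $k_0$, then within $\Sigma$ from $k_0$ to $1$, and then within $\Sigma$ from $1$ to any $f \in E$. Every step ends at an element greater than $k$. Apply the same letters to $v$. By (i), the resulting points have the corresponding levels, and so are positive. This proves (1) and (2) with $z = k^{-1} \cdot v$. Since $z$ has level $1$ and $f \cdot z$ has level $f$, (3) follows from (ii).
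\end{proof}

Given two left orderings, we may now place two ordered copies of $M$ side by side, one displaying each. It remains to connect the copies by an orbit. We do this by changing the action of one side of a splitting while keeping the action of the edge group. That idea is the familiar bending of representations, and it appears for actions on the line in \cite{Riv} and \cite{ABR}. Here the room for bending is created by replacing each point of $M$ with a self-similar ordered set.

For ordered sets, $Y + Y'$ denotes the disjoint union with $Y$ placed first. Products are ordered lexicographically, with the first coordinate the most significant. For an ordered module $M$, we write $M^+$ and $M^-$ for its positive and negative parts.

\begin{proposition}\label{prop:glue}
Suppose that one of the following holds, where $M$ is a $\UG$-module.
\begin{enumerate}
\item $G = \langle A, t \mid txt^{-1} = \alpha(x),\ x \in C \rangle$ is an HNN extension with $C \neq \{1\}$, and some nonzero cocycle $c: G \to M$ vanishes on $C$.
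\item $G = A *_C B$, some nonzero cocycle $c : A \to M$ vanishes on $C$, and some relatively convex subgroup $K$ of $G$ contains $C$ but not $B$.
\end{enumerate}
Then $LO(G)$ contains a dense orbit.
\end{proposition}
\begin{proof}
Let $P_1, P_2 \in LO(G)$, and let $E_i \subset P_i$ be finite. By \eqref{eq:conj}, it suffices to construct an action $\psi$ of $G$ on an ordered set, and points $x_1, x_2$ in one orbit, such that
\begin{equation}\label{eq:goal}
\psi(f)x_i > x_i \qquad (f \in E_i,\ i = 1,2).
\end{equation}

\textbf{Step 1: two orderings of $M$.} In case (1), put $S = A \cup \{t, t^{-1}\}$ and $q = t \cdot 0$. We claim that the affine action of $A$ has no fixed point. Choose $x \neq 1$ in $C$. Since $1-x$ is invertible, $0$ is the only fixed point of $x$, and so $q$ is the only fixed point of $txt^{-1} \in A$. A point fixed by $A$ would equal both $0$ and $q$. Then all of $G$ would fix $0$, contrary to $c \neq 0$.

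In case (2), put $S = A \cup B$ and $q = 0$. Extend $c$ to a cocycle on $G$ that vanishes on $B$. This is possible because the affine action of $A$ and the linear action of $B$ agree on $C$.

In both cases neither $0$ nor $q$ is fixed by $A$, so Lemma \ref{lem:escape} applies at each of these points with some $a \in A$. Apply it at $0$ to $P_1^{-1}$ and $E_1$, and reverse the resulting ordering, to obtain an ordered copy $M_1$ of $M$ and a point $z_1$. Apply it at $q$ to $P_2$ and $E_2$ to obtain an ordered copy $M_2$ and a point $z_2$. The paths supplied by the lemma lie in
\[ D_1 = M_1^- \qquad \text{and} \qquad D_2 = \{ m \in M_2 \mid m > q \} \]
respectively, and $f \cdot z_i > z_i$ in $M_i$ for all $f \in E_i$.

\textbf{Step 2: the ordered set.} We need one more module $\Delta$ with an invariant ordering. In case (1), let $\Delta = \Z$ with the trivial action. In case (2), fix an invariant ordering of $G/K$, and let $\Delta = \Z[G/K]$, an element being positive when the coefficient of the greatest coset in its support is positive. Define
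\[ Y = M_1^+ + M_2^-, \qquad \mathcal{A} = (\Delta^+ \times Y) + (\Delta^- \times Y), \qquad X = \mathcal{A}^{\mathbb{N}}. \]
These ordered sets are nonempty, and $G$ acts on them through its linear action in every coordinate. Splitting off the first term of a sequence gives an isomorphism of ordered $G$-sets
\begin{equation}\label{eq:X}
X \cong (\Delta^+ \times Y \times X) + (\Delta^- \times Y \times X).
\end{equation}

Let $\Omega = (M_1 \times X) + (M_2 \times X)$. It carries two actions of $G$, each preserving both summands:
\[ \tau(g)(m,\xi) = (gm, g\xi), \qquad \rho(g)(m,\xi) = (g \cdot m, g\xi). \]
They agree on $C$. Writing $X_i = \{0\} \times X \subset M_i \times X$, we have
\[ \Omega = (M_1^- \times X) + X_1 + (Y \times X) + X_2 + (M_2^+ \times X). \]
By \eqref{eq:X}, the set $X_1$ ends with a copy of $\Delta^- \times Y \times X$, and $X_2$ begins with a copy of $\Delta^+ \times Y \times X$. Between them is $Y \times X$, which we regard as $\{0\} \times Y \times X$. These three pieces form a convex subset
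\[ J \cong \Delta \times Y \times X \]
of $\Omega$. It is invariant under $\tau$, which acts on it by $\tau(g)(\delta,y,\xi) = (g\delta, gy, g\xi)$. The points of $J$ with $\delta<0$ lie in $X_1$, and those with $\delta > 0$ lie in $X_2$.

\textbf{Step 3: the action.} In case (1), let $\theta$ be the order automorphism of $\Omega$ that is the identity outside $J$ and is given on $J$ by
\[ \theta(\delta,y,\xi) = (\delta+2,y,\xi). \]
It commutes with $\tau(G)$, and hence with $\rho(C)$. We may therefore define an action of $G$ by
\[ \psi|_A = \rho|_A, \qquad \psi(t) = \rho(t)\theta. \]
Choose $\omega_1 = (-1,y,\xi) \in J$. Then $\omega_1 \in X_1$ and $\theta\omega_1 \in X_2$, so the point $\omega_2 = \psi(t)\omega_1$ lies in $\{q\} \times X \subset M_2 \times X$.

In case (2), the cocycle $d(g) = gK - K \in \Delta$ vanishes on $C$. Let $\sigma$ be the action of $B$ that agrees with $\tau$ outside $J$ and is given on $J$ by
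\[ \sigma(b)(\delta,y,\xi) = (b\delta + d(b), by, b\xi). \]
It preserves the order of $\Omega$, because $J$ is convex and $\tau$-invariant, and it agrees with $\rho$ on $C$. We may therefore define an action of $G$ by
\[ \psi|_A = \rho|_A, \qquad \psi|_B = \sigma. \]
For $b \in B \setminus K$, the elements $d(b)$ and $d(b^{-1}) = -b^{-1}d(b)$ are nonzero and have opposite signs. Applying $\psi(b)$ and $\psi(b^{-1})$ to a point $(0,y,\xi) \in J$ thus gives a point $\omega_1 \in X_1$ and a point $\omega_2 \in X_2$, in some order.

In both cases, a single $\psi$-orbit contains a point $\omega_1$ lying over $0 \in M_1$ and a point $\omega_2$ lying over $q \in M_2$.

\textbf{Step 4: the paths are unchanged.} We claim that
\begin{equation}\label{eq:agree}
\psi(s)(m,\xi) = \rho(s)(m,\xi)
\end{equation}
whenever $s \in S$, $\xi \in X$, and both $m$ and $s \cdot m$ lie in $D_i$. For $s \in A$ this is the definition. In case (2) with $s \in B$, the point $(m,\xi)$ is outside $J$ and $c(s) = 0$, so both sides equal $\tau(s)(m,\xi)$. Now consider case (1) with $s = t$. If $i=1$, then $m \in M_1^-$. If $i = 2$, then $t \cdot m > q = t \cdot 0$, so $m \in M_2^+$. Either way $(m,\xi)$ is outside $J$ and is fixed by $\theta$, which gives \eqref{eq:agree}. The claim for $t^{-1}$ follows by reading the step backwards.

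Starting from $\omega_i$, apply the element $a^{\pm1} \in A$ of Lemma \ref{lem:escape}(1), and then the letters of the path to $z_i$. By \eqref{eq:agree}, we arrive at a point $x_i = (z_i, \xi_i)$ in the $\psi$-orbit of $\omega_i$. For $f \in E_i$, Lemma \ref{lem:escape}(2) and \eqref{eq:agree} give
\[ \psi(f)x_i = (f \cdot z_i, f\xi_i) > x_i. \]
This is \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be a countable left orderable group, and let $C$ be a subgroup with $\beta(C) < \beta(G)$. Suppose that either
\begin{enumerate}
\item $G$ is an HNN extension with edge group $C$, or
\item $G = A *_C B$, and some relatively convex subgroup of $G$ contains $C$ but contains neither $A$ nor $B$.
\end{enumerate}
Then $LO(G)$ contains a dense orbit. Consequently, the representation $\pi_P$ of $F(G)$ is faithful for all $P$ in a dense $G_\delta$ subset of $LO(G)$.
\end{theorem}
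\begin{proof}
We have $r(C) < r(G)$, so Lemma \ref{lem:cocycle} gives a nonzero cocycle on $G$ vanishing on $C$. In case (2) it is nonzero on one of the factors, which we may take to be $A$, and Proposition \ref{prop:glue}(2) applies. In case (1) with $C \neq \{1\}$, we use Proposition \ref{prop:glue}(1).

In case (1) with $C = \{1\}$, we have $G = A * \Z$, and $A$ is nontrivial since $\beta(G) > 0$. Proposition \ref{prop:glue}(2) then applies with $c(a) = a-1 \in \UG$ and $K = \{1\}$. The last assertion follows from \cite[Corollary 3.4]{Clay}.
\end{proof}

Condition (2) holds in particular when $C$ is relatively convex and $A \neq C \neq B$. The inequality must be strict, since $\Z^2$ is an HNN extension over $\Z$ and acts trivially on $LO(\Z^2)$. However, passing to a cyclic cover multiplies $\beta(G)$ without enlarging the edge group, and this has the following consequence.

\begin{theorem}\label{th:virtual}
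Let $G$ be a finitely presented left orderable group with $\beta(G) > 0$, and let $\phi : G \to \Z$ be a surjective homomorphism. For every sufficiently large $m$, and every finite index subgroup $H$ of $\phi^{-1}(m\Z)$, the space $LO(H)$ contains a dense $H$-orbit.
\end{theorem}
\begin{proof}
Let $N = \ker\phi$. By the theorem of Bieri and Strebel \cite[Theorem A]{BS}, $G$ is an HNN extension whose base group is contained in $N$ and whose edge group $C$ is finitely generated, say by $n \geq 1$ elements. Suppose that $m\beta(G) > n$, and let $H$ be as in the statement. With $j = [N : N \cap H]$, we have $[G:H] = j[\Z:\phi(H)] \geq jm$.

Let $H$ act on the Bass--Serre tree of $G$. Its vertex stabilizers lie in $N$, so they do not generate $H$, and the quotient graph is not a tree. A non-separating edge of this graph exhibits $H$ as an HNN extension over a group $C' = H \cap gCg^{-1}$. As $gCg^{-1} \leq N$, the index of $C'$ in $gCg^{-1}$ is at most $j$, so $C'$ is generated by at most $jn$ elements. By Lemma \ref{lem:cocycle},
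\[ \beta(C') \leq jn < jm\beta(G) \leq \beta(H). \]
Now apply Theorem \ref{th:main}(1) to $H$.
\end{proof}

Lemma \ref{lem:escape} also gives information when no splitting is available.

\begin{theorem}\label{th:infinite}
Let $G$ be a nontrivial countable left orderable group. If $E \subset G$ is a finite set with $|E| < \beta(G)+1$ and $U_E \neq \emptyset$, then the union of the conjugates of $U_E$ is dense in $LO(G)$. In particular, if $\beta(G) = \infty$, then $LO(G)$ contains a dense orbit.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cocycle}, there is a nonzero cocycle from $G$ to a $\UG$-module $M$ that vanishes on $\langle E \rangle$. Let $P \in U_E$, and let $U_{E'}$ be a basic open set containing some cone $P'$. Apply Lemma \ref{lem:escape} to $P'$ and $E'$, with $S = G$ and $q = 0$. We obtain an invariant ordering of $M$ and a point $z = w \cdot 0$ with $f \cdot z > z$ for all $f \in E'$. Since $E$ fixes $0$, the cone $R(0,P)$ of the affine action lies in $U_E$. By \eqref{eq:conj}, its conjugate by $w$ lies in $U_{E'}$.
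\end{proof}

\begin{corollary}
Let $G$ be a countable left orderable group with $\beta(G) > 0$, and let $N$ be a nontrivial normal subgroup of infinite index. Then $LO(N)$ contains a dense $N$-orbit.
\end{corollary}
\begin{proof}
Gaboriau \cite[Th\'eor\`eme 6.8]{Gab} proved that $\beta(G) = 0$ whenever $G$ has an infinite normal subgroup of infinite index with finite first $\ell^2$-Betti number. So $\beta(N) = \infty$, and Theorem \ref{th:infinite} applies.
\end{proof}

\section{Examples}

If an infinite group $G$ has a presentation with $n$ generators and $k$ relators, then the $\ell^2$ Euler--Poincar\'e formula for the presentation complex \cite{Luck} gives
\begin{equation}\label{eq:def}
\beta(G) \geq n - k - 1.
\end{equation}

\subsection{Surface groups and amalgams}
Let $G$ be the fundamental group of a closed hyperbolic surface, orientable or not. Then $\beta(G) > 0$ by \eqref{eq:def}, and a two-sided non-separating curve exhibits $G$ as an HNN extension over $\Z$. So Theorem \ref{th:main} recovers the dense orbit of \cite{ABR}. For amalgams, there is a criterion that makes no mention of convexity.

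\begin{corollary}\label{cor:amalgam}
Let $G = A *_C B$ be countable and left orderable. If $r(C) < r(A)$ and $r(C) < r(B)$, then $LO(G)$ contains a dense orbit.
\end{corollary}
\begin{proof}
Lemma \ref{lem:cocycle} gives nonzero cocycles $c : A \to M$ and $c' : B \to M'$ that vanish on $C$. Extend $c'$ to a cocycle on $G$ vanishing on $A$, and order $M'$ by Proposition \ref{prop:order}. The stabilizer $K$ of $0$ under the affine action of $c'$ is relatively convex, and contains $C$ but not $B$. Now apply Proposition \ref{prop:glue}(2).
\end{proof}

This covers every free product of two nontrivial countable left orderable groups, and every left orderable amalgam $F_n *_{F_k} F_m$ with $k < \min\{n,m\}$. For $k = 1$ these amalgams were shown to have no isolated orderings in \cite{ABR}, a conclusion that follows from the existence of a dense orbit \cite[Proposition 3.5]{Clay}.

\subsection{Limit groups}
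A limit group is a finitely generated, fully residually free group. Such a group is bi-orderable, and the centralizer of each of its nontrivial elements is abelian.

\begin{corollary}
Let $G$ be a nontrivial limit group. Then $LO(G)$ contains a dense orbit if and only if $G$ is not abelian.
\end{corollary}
\begin{proof}
If $G$ is abelian, it acts trivially on $LO(G)$, which has at least two points. Suppose that $G$ is not abelian. Then $G$ is a limit of non-abelian free groups in the space of marked groups, and Pichot's upper semicontinuity theorem \cite{Pic} gives $\beta(G) \geq 1$.

By a theorem of Kharlampovich and Myasnikov \cite{KM}, $G$ embeds in the last term of a chain of limit groups $L_0 < \cdots < L_n$, where $L_0$ is free and each $L_i$ is obtained from $L_{i-1}$ by adjoining a stable letter that commutes with the centralizer of a nontrivial element. Choose $n$ minimal among all such embeddings. If $n = 0$, then $G$ is free and Corollary \ref{cor:amalgam} applies. Otherwise, write
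\[ L_n = \langle L_{n-1}, t \mid tzt^{-1} = z,\ z \in Z \rangle, \]
with $Z$ abelian. By minimality, $G$ fixes no vertex of the Bass--Serre tree of this HNN extension. Being finitely generated, $G$ is therefore an HNN extension, or an amalgam $A *_C B$ with $A \neq C \neq B$, over a group $C = G \cap gZg^{-1}$. Since $\beta(C) = 0$, Theorem \ref{th:main} will apply once we show that $C$ is relatively convex.

Let $\phi : L_n \to \Z$ be the exponent sum of $t$, and fix a bi-ordering of $L_n$. Then $L_n$ acts on the ordered set $L_n \times \Z$ by
\[ h(x,i) = (hxh^{-1}, i + \phi(h)). \]
By Britton's lemma the centralizer of $t$ is $Z \times \langle t \rangle$, so the stabilizer of $(t,0)$ is $Z$. Hence $C$ is the stabilizer in $G$ of the point $g(t,0)$.
\end{proof}

\subsection{Groups of deficiency at least two}
A group with a finite presentation having at least two more generators than relators maps onto $\Z$, and has $\beta>0$ by \eqref{eq:def}. Theorem \ref{th:virtual} therefore gives the following.

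\begin{corollary}
Every left orderable group of deficiency at least two has a finite index subgroup $G_0$ such that $LO(H)$ contains a dense orbit for every finite index subgroup $H \leq G_0$. \qed
\end{corollary}

This applies to all torsion free one-relator groups $\langle x_1, \ldots, x_n \mid w \rangle$ with $n \geq 3$, since they are locally indicable \cite{Bro} and hence left orderable. It also applies to the fundamental group of any compact, connected, orientable, irreducible $3$-manifold with Euler characteristic $\chi < 0$. Such a manifold has nonempty boundary, so it is homotopy equivalent to a $2$-complex and its group has deficiency at least $1-\chi$. That group maps onto $\Z$, so it is left orderable by \cite[Theorem 1.1]{BRW}. In neither family do we know whether the passage to a finite index subgroup can always be avoided.

\subsection{Right-angled Artin groups}
These groups have many splittings, but splittings alone do not produce dense orbits.

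\begin{proposition}
Let $G$ be the right-angled Artin group of a nonempty finite graph. Then $LO(G)$ contains a dense orbit if and only if the graph is disconnected.
\end{proposition}
\begin{proof}
If the graph is disconnected, then $G$ is a free product and Corollary \ref{cor:amalgam} applies. Suppose that it is connected. Let $E$ consist of the vertex generators, together with the elements $u^{-1}v^2$ for all ordered pairs $(u,v)$ of adjacent vertices. The homomorphism $G \to \Z$ sending each generator to $1$ is positive on $E$, so $U_E$ is nonempty.

Let $P \in U_E$. For a vertex $v$, let $I_v$ be the convex hull of $\langle v \rangle$ in $(G,<_P)$, so that $vI_v = I_v$. If $u$ and $v$ are adjacent, then they commute, and taking powers of $u^{-1}v^2$ gives
\[ v^{-2n} <_P u^{-n} <_P u^n <_P v^{2n} \qquad (n \geq 1). \]
Thus $I_u \subset I_v$, and by connectedness all the sets $I_v$ coincide. This common set is invariant under every generator, so it is $G$, and each generator is cofinal. By \cite[Proposition 4.3]{Clay}, the closure of the orbit of an ordering with a cofinal element does not contain the opposite ordering. So no point of the nonempty open set $U_E$ has a dense orbit, and hence no orbit is dense.
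\end{proof}

\end{document}
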